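\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{demo}[1]{\par\medskip\noindent{\em #1.}\enspace}%
{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak G}
\newcommand{\p}{\mathfrak p}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\Dpm}{\widehat{\mathcal D}^{\pm}}
\newcommand{\hglm}{\widehat{\mathfrak{gl}}^{[m]}}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A short classification of the quasifinite highest weight modules
over the classical subalgebras of ${\mathcal W}_{1+\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
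\maketitle

\begin{abstract}
We give a short algebraic proof of the Kac--Wang--Yan classification of
the irreducible quasifinite highest weight modules over the subalgebras
$\Dpm$ of ${\mathcal W}_{1+\infty}$. We obtain the criterion for
quasifiniteness, the realization by infinite matrices over
$\C[u]/(u^{m+1})$, and the list of unitary modules. The two signs are
treated together, with no structure theory of parabolic subalgebras and
no complex analysis. We also restore a family of unitary
$\hD^+$-modules which is missing from the original statement.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The irreducible quasifinite highest weight modules (QHWM's) over
$\hD={\mathcal W}_{1+\infty}$, the central extension of the Lie algebra
of differential operators on the circle, were determined by Kac and Radul
\cite{KR}. Kac, Wang and Yan \cite{KWY} solved the same problem for the
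subalgebras $\Dpm$ attached to the two anti-involutions which respect the
gradation. Their classification consists of a criterion for
quasifiniteness \cite[Theorem 4.1]{KWY}, a realization by infinite
matrices \cite[Theorems 6.1 and 6.2]{KWY}, and a description of the
unitary modules \cite[Theorem 7.1]{KWY}.

The obstacle is that each graded subspace of $\Dpm$ has infinite
dimension. For the criterion, \cite{KWY} analyzes arbitrary parabolic
subalgebras and their derived algebras, separately for each sign. For the
realization it extends the action to a holomorphic completion,
interpolates by entire functions, finds central corrections to the matrix
representations, and computes highest weights in six cases. Kac and
Liberati \cite{KL} later put the first step in axiomatic form, and
Garc\'{\i}a and Liberati \cite{GL} verified the axioms for a family of
algebras containing $\Dpm$. Theirs is the simplest earlier proof of the
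criterion that we know. It still rests on the general theory of parabolic
subalgebras and on a nondegeneracy argument for them. Both papers keep
the holomorphic completion.

Our aim is to prove the whole classification without these steps. We
parametrize the degree zero part of $\Dpm$, central element included, by
even polynomials. The cocycle then disappears from the commutation
relations, and a highest weight becomes a linear functional $\mu$ on
$\C[w]$. The module is quasifinite exactly when $\mu$ kills a nonzero
ideal. One direction is a single commutator, and the other needs one
explicit subalgebra. This gives Theorem~\ref{th_delta}.

Next we replace polynomials by families of formal Taylor series. The
homomorphisms to the matrix algebras then simply read off Taylor
coefficients, and the matrix highest weights are the coefficients of
$\mu$. Irreducibility under $\Dpm$ follows from the Cayley--Hamilton and
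Chinese remainder theorems. This gives Theorems~\ref{th_pullback} and
\ref{th_real}. Finally, one vector of norm zero reduces unitarity to the
case of finite-dimensional Lie algebras (Theorem~\ref{th_unit}). For
$\hD^+$ the answer differs from the one stated in \cite{KWY}: the
exponent $\hf$ may have half-integral multiplicity
(Remark~\ref{rem_fix}).

Several ingredients come from earlier work. The elements $Z(h)$ below
occur in \cite[\S2.5]{KR} and \cite[\S3]{KWY} as spanning elements of
derived algebras. Using them as coordinates puts the bracket in the form
familiar from the continuum Lie algebras of Saveliev and Vershik
\cite{SV}. The subalgebra in Proposition~\ref{prop_crit} is a symmetric
version of the minimal parabolic subalgebra of \cite[\S2.4]{KR}. The plan
of passing to matrices through a completion is that of \cite{KR}. The
Cayley--Hamilton argument of Lemma~\ref{lem_CH}, followed by the Chinese
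remainder theorem, is used by Chen, Chen, Liu and Su
\cite[Lemma 2.3]{CCLS} for the subalgebras ${\mathcal D}p(D)$. Vectors of
norm zero are used in \cite[Lemma 7.1]{KWY}, which also involves the
second graded subspace, and in \cite[Lemma 6.10]{KL}.

We use no result on $\hD$ or $\Dpm$ from these papers. Besides elementary
algebra, we need only the Poincar\'e--Birkhoff--Witt theorem and two
textbook facts on contravariant forms, stated in Section~\ref{sec_unit}.
The character formulas, free field realizations and vertex algebras of
\cite{KWY} are not considered here.

Section~\ref{sec_alg} rewrites the commutation relations, and
Section~\ref{sec_crit} proves the criterion. Section~\ref{sec_hom}
introduces the completion and maps it onto the matrix algebras.
Sections~\ref{sec_real} and \ref{sec_unit} treat the realization and
unitarity.

\section{Lie algebras $\Dpm$ and their commutation relations}
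\label{sec_alg}

Put $D=t\partial_t$ and $P=\C[w]$. The Lie algebra $\hD$ is spanned by
the operators $t^kf(D)$ ($k\in\Z$, $f\in P$), of degree $k$, and a
central element $C$ of degree $0$. Its bracket is
\begin{equation}\label{eq_def}
[t^kf(D),t^lg(D)]=t^{k+l}\big(f(D+l)g(D)-f(D)g(D+k)\big)+\Psi C ,
\end{equation}
where $\Psi=\sum_{j=-k}^{-1}f(j)g(j+k)$ if $k=-l\ge0$, and $\Psi=0$ if
$k+l\ne0$.

Let $\eps=\pm1$ be the sign in $\Dpm$, and put $\beta=(1+\eps)/4$. Let
$\sigma$ be the anti-involution of the associative algebra of
differential operators with $\sigma(t)=\eps t$ and
$\sigma(D+\beta)=-(D+\beta)$. The subalgebra $\Dpm$ is spanned by $C$ and
the operators $a$ with $\sigma(a)=-a$.

We write $P_{\rm ev}$ for the space of even polynomials, and set
\begin{gather*}
P_k=\{f\in P\mid f(-w)=-\eps^kf(w)\},\qquad
\delta_kf=f(w+\tfrac k2)-f(w-\tfrac k2),\\
I_k=\{-\tfrac{k-1}2,\,-\tfrac{k-3}2,\,\dots,\,\tfrac{k-1}2\}\quad(k>0),\\
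T_k(f)=t^kf(D+\beta+\tfrac k2),\qquad
Z(h)=-T_0(\delta_1h)+h(\beta-\hf)\,C .
\end{gather*}

\begin{lemma}\label{lem_rel}
We have $\Dpm_k=T_k(P_k)$ for $k\ne0$. The map $Z$ is a bijection from
$P_{\rm ev}$ onto the abelian subalgebra $\Dpm_0$, and $Z(1)=C$. The
remaining brackets are
\begin{align}
[T_k(f),T_l(g)]&=T_{k+l}\big(f(w+\tfrac l2)g(w-\tfrac k2)
   -f(w-\tfrac l2)g(w+\tfrac k2)\big),\label{eq_1}\\
[T_k(f),T_{-k}(g)]&=Z\Big(\sum_{a\in I_k}(fg)(w+a)\Big),\label{eq_2}\\
[Z(h),T_k(f)]&=-T_k(f\,\delta_k\delta_1h),\label{eq_3}
\end{align}
where $k+l\ne0$ in (\ref{eq_1}), $k>0$ in (\ref{eq_2}), and $k\ne0$ in
(\ref{eq_3}).
\end{lemma}

\begin{demo}{Proof}
The first two statements hold because
$\sigma T_k(f)=\eps^kT_k(f(-w))$, and because $\delta_1$ maps the even
polynomials onto the odd ones with kernel $\C$. Formula (\ref{eq_1}) is
(\ref{eq_def}) after a shift of the variable, and (\ref{eq_3}) is a
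special case of it. With $p=fg$, the left side of (\ref{eq_2}) is
$-T_0(\delta_kp)+\sum_{a\in I_k}p(a+\beta-\hf)C$. This is the right side,
since $\sum_{a\in I_k}(\delta_1p)(w+a)$ telescopes to $\delta_kp$.
\end{demo}

\section{Criterion for quasifiniteness of modules over $\Dpm$}
\label{sec_crit}

Let $\mathfrak a$ be a $\Z$-graded Lie algebra. A graded module
$V=\bigoplus V_j$, with $\mathfrak a_kV_j\subset V_{j+k}$, is
{\em quasifinite} if every $V_j$ is finite-dimensional. A {\em highest
weight module} of weight $\xi\in\mathfrak a_0^*$ is a graded module
generated by a nonzero vector $v\in V_0$ which is killed by
$\mathfrak a_k$ for $k>0$, and on which $\mathfrak a_0$ acts by $\xi$.
All such modules have the same irreducible quotient
$L(\mathfrak a;\xi)$. In our examples the gradation is given by the
eigenspaces of $T_0(w)$, so all their submodules are graded.

We encode a weight $\xi$ of $\Dpm$ by the functional $\mu$ on $P$ with
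\[
\mu(h)=\xi(Z(h))\ \ \mbox{for even }h,\qquad
\mu(h)=0\ \ \mbox{for odd }h .
\]

\begin{proposition}\label{prop_crit}
The module $L(\Dpm;\xi)$ is quasifinite if and only if $\mu(bP)=0$ for
some nonzero polynomial $b$.
\end{proposition}

\begin{demo}{Proof}
If the module is quasifinite, then $T_{-1}(b)v=0$ for some nonzero
polynomial $b\in P_1$. Applying $T_1(f)$ and using (\ref{eq_2}) gives
$\mu(fb)=0$ for $f\in P_1$. If $f$ has the opposite parity, then $fb$ is
odd. Hence $\mu(bP)=0$.

Conversely, let $\mu(bP)=0$. Replacing $b$ by $b(w)b(-w)$, we may take
$b$ even. The even polynomials $b_k=\prod_{a\in I_k}b(w+a)$, $k>0$,
satisfy
\begin{equation}\label{eq_b}
b_{k+l}(w)=b_k(w\mp\tfrac l2)\,b_l(w\pm\tfrac k2)
\end{equation}
for both choices of sign. Put $\p_k=\Dpm_k$ for $k\ge0$ and
$\p_{-k}=T_{-k}(b_kP_k)$ for $k>0$. Let $k,l>0$. By (\ref{eq_1}) and
(\ref{eq_b}) we have $[\p_{-k},\p_{-l}]\subset\p_{-k-l}$. We also have
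$[\p_k,\p_{-k-l}]\subset\p_{-l}$, since $b_l(w)$ divides
$b_{k+l}(w\pm\frac k2)$. Together with (\ref{eq_3}), this shows that
$\p=\bigoplus\p_k$ is a subalgebra.

For each $a\in I_k$ the polynomial $b_k(w+a)$ is divisible by $b$. So
$\xi$ kills $[\p_k,\p_{-k}]$ by (\ref{eq_2}), and its extension by zero
is a character of $\p$. The module induced from this character has
highest weight $\xi$. By the Poincar\'e--Birkhoff--Witt theorem it is, as
a graded space, the symmetric algebra of $\bigoplus_{k>0}P_k/b_kP_k$. The
$k$-th summand is finite-dimensional and has degree $-k$. So the induced
module and its quotient $L(\Dpm;\xi)$ are quasifinite.
\end{demo}

As in \cite{KWY}, put $c=\xi(C)$ and
\[
\Delta(x)=-\sum_{n\ {\rm odd}}\xi\big((D+\beta)^n\big)\frac{x^n}{n!}.
\]
A {\em quasipolynomial} is a finite sum of functions
$p(x)\exp(\alpha x)$ with $p$ a polynomial. Equivalently, it is a power
series killed by $b(d/dx)$ for some nonzero polynomial $b$.

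\begin{theorem}\label{th_delta}
The module $L(\Dpm;\xi)$ is quasifinite if and only if
$\Delta(x)=F(x)/(2\sinh\frac x2)$ for an even quasipolynomial $F$ with
$F(0)=0$.
\end{theorem}

\begin{demo}{Proof}
The series $F=2\sinh(\frac x2)\Delta$ is always even and vanishes at $0$.
Put $M(x)=\mu(\exp xw)=\mu(\cosh xw)$. Since
$\delta_1\cosh xw=2\sinh\frac x2\sinh xw$, the definition of $Z$ gives
\begin{equation}\label{eq_M}
M(x)=F(x)+c\cosh\big((\beta-\hf)x\big).
\end{equation}
Now $b(d/dx)M=\mu(b(w)\exp xw)$ vanishes if and only if $\mu(bP)=0$.
Apply Proposition~\ref{prop_crit}.
\end{demo}

By the Chinese remainder theorem, a functional on $P$ kills a nonzero
ideal if and only if it is a finite combination of the functionals
$h\mapsto h^{(j)}(z)$, and these are linearly independent. We call such a
combination a {\em distribution}. Thus irreducible QHWM's correspond
bijectively to finitely supported families of complex numbers $n_{e,j}$
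($e\in\C$, $j\in\Z_+=\{0,1,\dots\}$) with $n_{-e,j}=(-1)^jn_{e,j}$,
through
\begin{equation}\label{eq_n}
\mu(h)=\sum_{e\in\C/\pm}\ \sum_jn_{e,j}\,\frac{h^{(j)}(e)}{j!}
\qquad(h\mbox{ even}).
\end{equation}
The numbers $e$ which occur are the {\em exponents}, and
$\sum_jn_{e,j}x^j/j!$ is the {\em multiplicity} of $e$. Its even and odd
parts are the coefficients of $\cosh ex$ and $\sinh ex$ in $M(x)$. By
(\ref{eq_M}), these are the even and odd type multiplicities of
\cite{KWY}.

\section{Homomorphisms to $\hglm$ and its classical subalgebras}
\label{sec_hom}

\subsection{The formal completion}

Let $\A=\prod_{z\in\C}\C[[w-z]]$, and write $f(z+u)\in\C[[u]]$ for the
component of $f\in\A$ at $z$. Taylor expansion embeds $P$ in $\A$, and
the Chinese remainder theorem says that
\begin{equation}\label{eq_crt}
P/qP=\A/q\A\qquad\mbox{for every nonzero }q\in P .
\end{equation}
So $\A$ is the completion of $P$ with respect to its nonzero ideals.
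Multiplication, translations and the reflection $w\mapsto-w$ extend
continuously to $\A$. Define $\A_k$ and $\A_{\rm ev}$ as for $P$.

Let $\G_k=T_k(\A_k)$ for $k\ne0$ and $\G_0=Z(\A_{\rm ev})$ be formal
copies of these spaces. Formulas (\ref{eq_1})--(\ref{eq_3}) and
$[\G_0,\G_0]=0$ define a bracket on $\G=\bigoplus\G_k$. The Jacobi
identity holds by continuity, so $\G$ is a Lie algebra containing $\Dpm$.

\begin{lemma}\label{lem_G}
\begin{enumerate}
\item[1)] $\G_k=\Dpm_k+T_k(q\A_k)$ for $k\ne0$ and every nonzero even
polynomial $q$.
\item[2)] $\G_0=[\G_1,\G_{-1}]+\C C$, and likewise for $\Dpm$.
\item[3)] Proposition~\ref{prop_crit} holds for $\G$, with $\mu$ defined
on $\A$ and the condition $\mu(b\A)=0$ for some nonzero polynomial $b$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
Part 1) follows from (\ref{eq_crt}) by taking even and odd parts. For 2),
use $Z(h)=[T_1(1),T_{-1}(h)]$ if $\eps=-1$. If $\eps=1$, use
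$Z(h)=[T_1(w),T_{-1}(g)]+h(0)C$ with $g=(h-h(0))/w$. For 3), the proof of
Proposition~\ref{prop_crit} applies unchanged, since $\A/b_k\A$ is
finite-dimensional.
\end{demo}

\subsection{The matrix algebras}

Let $R_m=\C[u]/(u^{m+1})$. The Lie algebra $\hglm$ is the central
extension by $R_m$ of the Lie algebra of $\Z\times\Z$ matrices over $R_m$
with finitely many nonzero diagonals. The cocycle is
${\rm Tr}([J,X]Y)$, where $J=\sum_{i\le0}E_{ii}$, and
$\deg E_{ij}=j-i$. Let ${\bf1}$ be the unit of the central $R_m$, and put
$H_i=E_{ii}-E_{i+1,i+1}+\delta_{i,0}{\bf1}$. Then
\begin{equation}\label{eq_H}
[E_{ij},E_{ji}]=H_i+H_{i+1}+\dots+H_{j-1}\qquad(i<j).
\end{equation}
Each element of degree $0$ can be written uniquely as
\[
\sum_{i\in\Z}a_iH_i:=\sum_{i\in\Z}(a_i-a_{i-1})E_{ii}+a_0{\bf1},
\qquad a_i\in R_m .
\]

For $s\in\C$ put $z_i=s+\beta-i$ and $e_i=z_i-\hf$. Define
$\phi_s^{[m]}:\G\to\hglm$ by
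\begin{equation}\label{eq_phi}
T_k(f)\mapsto\sum_{j-i=k}f\Big(\frac{z_i+z_j}2+u\Big)E_{ij}
\quad(k\ne0),\qquad
Z(h)\mapsto\sum_ih(e_i+u)H_i .
\end{equation}

We call $s$ {\em admissible} if $2s\notin\Z$ or $s\in\{0,-\eps/2\}$. In
the first case put $\g_s^{[m]}=\hglm$. In the second case
$r=2(s+\beta)$ is $0$ or $1$. We then let $\g_s^{[m]}$ be the span of the
matrices $(a_{ij})$ with zero main diagonal and the elements
$\sum a_iH_i$ which satisfy, respectively,
\begin{equation}\label{eq_cl}
a_{ij}(u)=-\eps^{i+j}a_{r-j,r-i}(-u),\qquad a_i(u)=a_{r-1-i}(-u).
\end{equation}
For $(\eps,r)=(-1,0),\ (-1,1),\ (1,0),\ (1,1)$ these are the classical
algebras $b_\infty^{[m]}$, $c_\infty^{[m]}$, $\tilde b_\infty^{[m]}$,
$d_\infty^{[m]}$; see Remark~\ref{rem_conv}.

Now fix $m_1,\dots,m_N\in\Z_+$ and admissible $s_1,\dots,s_N$ such that
$s_\nu\pm s_{\nu'}\notin\Z$ for $\nu\ne\nu'$. Put
$\g^\nu=\g_{s_\nu}^{[m_\nu]}$, $\g=\bigoplus_\nu\g^\nu$ and
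$\phi=\bigoplus_\nu\phi_{s_\nu}^{[m_\nu]}$.

\begin{proposition}\label{prop_phi}
The map $\phi$ is a homomorphism of graded Lie algebras from $\G$ onto
$\g$.
\end{proposition}

\begin{demo}{Proof}
Modulo the centers, (\ref{eq_phi}) is the natural action of differential
operators on $t^{s+u}R_m[t,t^{-1}]$ in the basis $t^{s+u-j}$. So it
respects (\ref{eq_1}) and (\ref{eq_3}), which involve no cocycle. By
(\ref{eq_H}), the coefficient of $H_n$ in the bracket of the images of
$T_k(f)$ and $T_{-k}(g)$ is
\[
\sum_{i=n-k+1}^{n}(fg)(z_i-\tfrac k2+u)=\sum_{a\in I_k}(fg)(e_n+a+u).
\]
So it respects (\ref{eq_2}) too. This is a check on $\Dpm$, and it
extends to $\G$ by continuity.

In each degree, $\phi_s^{[m]}$ lists the components of $f$ (or $h$)
modulo $u^{m+1}$ at the points of one coset of $\Z$. The negative of this
coset is the one belonging to $-s$. The only constraint on the components
is parity, which relates the component at $z$ to that at $-z$. Hence
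different $s_\nu$ involve independent components, and there is no
constraint if $2s\notin\Z$. If $2s\in\Z$, then $z_{r-i}=-z_i$ and
$e_{r-1-i}=-e_i$, so the constraint is exactly (\ref{eq_cl}).
\end{demo}

\begin{remark}\label{rem_conv}\rm
The diagonals $d_i=a_i-a_{i-1}$ allowed by (\ref{eq_cl}) are all those
with $d_i(u)=-d_{r-i}(-u)$. Given $d$, the even part of $a_0$ is
arbitrary, and its odd part is $0$ for $r=1$ and $d_0/2$ for $r=0$. So
the classical algebras of \cite{KWY} are direct sums of ours and the
central ideal of odd elements of $R_m$. That summand is not in the image
of $\phi$, and it acts by zero in their realization. We omit it, as
\cite[Remark 6.1]{KWY} allows. On $\Dpm$ our $\phi_s^{[m]}$ is their
homomorphism $\widehat\phi_s^{[m]}$: the two agree in nonzero degrees and
on $C$, and these determine a homomorphism by Lemma~\ref{lem_G}.
\end{remark}

\section{Matrix realization of the QHWM's}\label{sec_real}

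\begin{lemma}\label{lem_CH}
Let $V$ be a quasifinite $\G$-module, $y\in V$ and $k\ne0$. Then
$T_k(q\A_k)\,y=0$ for some nonzero even polynomial $q$.
\end{lemma}

\begin{demo}{Proof}
We may assume $y\in V_j$. The commutator with $T_0(w^3)\in\Dpm_0$ is an
operator on the finite-dimensional space ${\rm Hom}(V_j,V_{j+k})$. Let
$\chi$ be its characteristic polynomial. Since
\[
[T_0(w^3),T_k(f)]=T_k\big((3kw^2+k^3/4)f\big),
\]
the Cayley--Hamilton theorem shows that $q=\chi(3kw^2+k^3/4)$ has the
required property.
\end{demo}

\begin{theorem}\label{th_pullback}
Let $V$ be a quasifinite $\g$-module, on which $\Dpm$ acts through
$\phi$. Then $\Dpm$ and $\g$ have the same invariant subspaces in $V$. In
particular, an irreducible quasifinite $\g$-module stays irreducible over
$\Dpm$.
\end{theorem}

\begin{demo}{Proof}
Lemma~\ref{lem_CH} and part 1) of Lemma~\ref{lem_G} give
$\G_ky=\Dpm_ky$ for all $y\in V$ and $k\ne0$. So a $\Dpm$-submodule is
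stable under every $\G_k$ with $k\ne0$. By part 2) it is stable under
$\G_0$, and hence under $\phi(\G)=\g$.
\end{demo}

Let $V$ be an irreducible QHWM over $\Dpm$, given by (\ref{eq_n}).
Divide its exponents into classes modulo $\Z$ and sign. For the $\nu$-th
class choose an admissible $s_\nu$ such that $s_\nu+\beta-\hf$ represents
it. Let $m_\nu$ be at least the largest degree of a multiplicity in the
class. With the $e_i$ belonging to $s=s_\nu$, define a weight of $\g^\nu$
by
\begin{equation}\label{eq_Lambda}
\Lambda_\nu\Big(\sum_ia_iH_i\Big)=\sum_{i,j}n_{e_i,j}\,a_{i}^{j},
\qquad\mbox{where } a_i=\sum_ja_{i}^{j}u^j .
\end{equation}
On the right side, $i$ runs over $\Z$ if $2s_\nu\notin\Z$ and over $\Z_+$
otherwise.

\begin{theorem}\label{th_real}
Every irreducible QHWM $V$ over $\Dpm$ is isomorphic to the pullback
under $\phi$ of $\bigotimes_\nu L(\g^\nu;\Lambda_\nu)$, with
$\Lambda_\nu$ given by (\ref{eq_Lambda}).
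\end{theorem}

\begin{demo}{Proof}
The tensor product is an irreducible highest weight $\g$-module, since
the vectors killed by the positive part of $\g$ form a line. By
Proposition~\ref{prop_phi} it is an irreducible highest weight
$\G$-module. The $e_i$ in (\ref{eq_Lambda}) represent each pair $\pm e$
of their class exactly once. So, by (\ref{eq_phi}), $Z(h)$ acts on the
highest weight vector by the right side of (\ref{eq_n}), for all
$h\in\A_{\rm ev}$. This functional kills $b\A$ for any even polynomial
$b$ vanishing to high order at the exponents. The module is therefore
quasifinite by part 3) of Lemma~\ref{lem_G}. By
Theorem~\ref{th_pullback} it is irreducible over $\Dpm$, and it has the
same highest weight as $V$.
\end{demo}

\section{Unitarity of the QHWM's}\label{sec_unit}

Put $\bar f(w)=\overline{f(\bar w)}$. The anti-linear anti-involution
$\omega$ of $\Dpm$ is given by $\omega T_k(f)=T_{-k}(\bar f)$ and
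$\omega C=C$, so that $\omega Z(h)=Z(\bar h)$. A Hermitian form on a
module is {\em contravariant} if $\omega(a)$ is adjoint to $a$ for all
$a$. The module is {\em unitary} if it has a positive definite
contravariant form.

We use two standard facts; see \cite[Chapters 9 and 11]{K}, in particular
Theorem 11.7 there.
\begin{enumerate}
\item[(A)] Let $\mathfrak a$ be a graded Lie algebra with $\mathfrak a_0$
abelian and an anti-linear anti-involution $\omega$ reversing degrees.
Let $\xi(\omega a)=\overline{\xi(a)}$ on $\mathfrak a_0$. Then
$L(\mathfrak a;\xi)$ has a unique contravariant form with $(v,v)=1$ for
which the graded subspaces are orthogonal, and this form is
nondegenerate. (For us the orthogonality is automatic, since $T_0(w)$ is
self-adjoint.)
\item[(B)] Take a finite-dimensional simple Lie algebra with its compact
anti-involution, and a highest weight module with real highest weight.
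The contravariant form with $(v,v)=1$ is positive semidefinite if and
only if the highest weight has values in $\Z_+$ on the simple coroots.
\end{enumerate}

\begin{lemma}\label{lem_real}
The exponents of a unitary irreducible QHWM over $\Dpm$ are real, and
their multiplicities are real constants.
\end{lemma}

\begin{demo}{Proof}
Call a point $z$ in the support of a distribution {\em bad} if $z$ is not
real, or if a derivative of positive order at $z$ occurs. Suppose that
$\mu$ has bad points, and choose one, $e$, with the largest real part.
Since $\mu$ is invariant under $w\mapsto-w$, we have ${\rm Re}\,e\ge0$.
The distribution
\[
\mu_2(h)=\mu\big(h(w+\hf)+h(w-\hf)\big)
\]
is also invariant under $w\mapsto-w$. Its part at $z=e+\hf$ is the sum of
the translates of the parts of $\mu$ at $e$ and $e+1$. As $e+1$ is not
bad for $\mu$, the point $z$ is bad for $\mu_2$. Moreover
${\rm Re}\,z>0$, so $-z$ differs from both $z$ and $\bar z$.

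Let $d$ be the order of $\mu_2$ at $z$. For large $K$ consider the odd
polynomial
\[
f=w\,(w^2-z^2)^d\prod_{y}(w^2-y^2)^K ,
\]
where $y$ runs over
$({\rm supp}\,\mu_2\cup\{\bar z\})\setminus\{z,-z\}$. It vanishes to
order exactly $d$ at $\pm z$, and to high order on the rest of the
support. Also $f(\bar z)=0$: either $\bar z$ is one of the $y$, or $z$ is
real and then $d\ge1$. Thus $\bar f(\pm z)=0$, and so
$\mu_2(\bar ff)=0$. On the other hand $\mu_2(wf)\ne0$, because $z$ and
$-z$ make equal nonzero contributions.

For both signs $P_2$ consists of the odd polynomials. By (\ref{eq_2}),
the vector $T_{-2}(f)v$ has squared norm $\mu_2(\bar ff)(v,v)=0$, while
$T_2(w)T_{-2}(f)v=\mu_2(wf)v\ne0$. This contradicts unitarity.

So $\mu(h)=\sum_{e\ge0}n_{e,0}h(e)$ for even $h$. If $h$ is also real,
then $Z(h)$ is self-adjoint and $\mu(h)$ is real. By interpolation the
$n_{e,0}$ are real.
\end{demo}

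\begin{theorem}\label{th_unit}
An irreducible QHWM $V$ over $\Dpm$ is unitary if and only if
$M(x)=\sum_en_e\cosh ex$, a finite sum over real $e\ge0$ with constant
coefficients, where
\begin{enumerate}
\item[1)] $n_e\in\Z_+$ for $e\ne0,\hf$, and $2n_{1/2}\in\Z_+$;
\item[2)] $n_0\in\Z_+$ for $\hD^-$, and $2n_0+n_1\in\Z_+$ for $\hD^+$.
\end{enumerate}
In this case $V$ is the pullback of a tensor product of unitary modules
$L(\g^\nu;\Lambda_\nu)$, with all $s_\nu$ real and all $m_\nu=0$.
\end{theorem}

\begin{demo}{Proof}
By Lemma~\ref{lem_real}, we may assume in both directions that
$M=\sum n_e\cosh ex$ with $e$ and $n_e$ real. In Theorem~\ref{th_real}
take $m_\nu=0$; the $s_\nu$ and $\Lambda_\nu$ are then real. Let
$\omega'$ be the conjugate transpose on $\g^\nu$, with
$\omega'({\bf1})={\bf1}$. Formula (\ref{eq_phi}) shows that
$\phi\,\omega=\omega'\phi$. By (A), the contravariant form of $V$ is the
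tensor product of the contravariant forms of the
$L(\g^\nu;\Lambda_\nu)$. These forms are nondegenerate, so $V$ is unitary
if and only if each of them is positive semidefinite.

Fix one factor $L=L(\g^\nu;\Lambda_\nu)$, and put $r=0$ if
$2s_\nu\notin\Z$. For $n\ge4$ let $\g(n)$ be the intersection of $\g^\nu$
with the span of the $E_{ij}$ ($i\ne j$, $r-n\le i,j\le n$) and the $H_i$
($r-n\le i<n$). By (\ref{eq_H}) and (\ref{eq_cl}), $\g(n)$ is isomorphic
to $\mathfrak{sl}_{2n+1}$, $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$
or $\mathfrak{so}_{2n}$, and $\omega'$ is its compact anti-involution.

By Lemma~\ref{lem_CH}, the action of $T_k(f)$, $k\ne0$, on a given vector
depends only on finitely many components of $f$. It is therefore the
action of an element of some $\g(n)$. Hence $L$ is the increasing union
of the highest weight modules $U(\g(n))v$. By (B), the form on $L$ is
positive semidefinite if and only if $\Lambda_\nu$ has values in $\Z_+$
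on the simple coroots of all the $\g(n)$. These coroots, and their values
under (\ref{eq_Lambda}), are as follows, with $i\in\Z$ in the first row
and $i\ge1$ in the others:
\[
\begin{array}{c|l|l}
\g^\nu&\mbox{simple coroots}&\mbox{values of }\Lambda_\nu\\ \hline
\widehat{\mathfrak{gl}}&H_i&n_{|e_i|}\\
b_\infty,\ \tilde b_\infty&2(H_0+H_{-1}),\quad H_i+H_{-1-i}
   &2n_{1/2},\quad n_{i+1/2}\\
c_\infty&H_0,\quad H_i+H_{-i}&n_0,\quad n_i\\
d_\infty&H_{-1}+2H_0+H_1,\quad H_i+H_{-i}&2n_0+n_1,\quad n_i
\end{array}
\]
The type $c_\infty$ occurs only for $\hD^-$, and $d_\infty$ only for
$\hD^+$. So the last column gives exactly conditions 1) and 2).
\end{demo}

\begin{remark}\label{rem_fix}\rm
By (\ref{eq_M}) we have $c=M(0)=\sum n_e$. Eliminating $n_{1/2}$ for
$\hD^-$ and $n_0$ for $\hD^+$ puts Theorem~\ref{th_unit} in the form used
in \cite{KWY}. The unitary $\hD^-$-modules are those with
\[
\Delta(x)=\frac{\sum_{e\ne1/2}n_e\,(\cosh ex-\cosh\frac x2)}
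{2\sinh\frac x2},\qquad c\ge\sum_{e\ne1/2}n_e ,
\]
and the unitary $\hD^+$-modules are those with
\[
\Delta(x)=\frac{\sum_{e>0}n_e\,(\cosh ex-1)}{2\sinh\frac x2},\qquad
c\ge\frac{n_1}2+\sum_{e\ne0,1}n_e .
\]
In both cases $c\in\hf\Z_+$ and the displayed $n_e$ lie in $\Z_+$, except
that in the second case $n_{1/2}\in\hf\Z_+$.

The first list is part 1) of \cite[Theorem 7.1]{KWY}. Part 2) of that
theorem requires $n_{1/2}$ to be an integer, which is too restrictive.
For example, $M(x)=\hf\cosh\frac x2$ gives the spin module of
$\tilde b_\infty$, which is unitary with $c=\hf$. Modules with
half-integral $n_{1/2}$ do appear among the free field realizations in
\cite[\S12]{KWY}. The second list is thus the corrected form of part 2).
Part 3) is the last sentence of Theorem~\ref{th_unit}.
\end{remark}

\end{document}
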